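\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Upper Bound and Sum Rule for the Effective Range of Dipolar $s$-wave Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two polarized molecules with dipolar length $D$ have a series of $s$-wave resonances, to which a single-channel calculation has assigned a universal effective range $r_0\approx1.84D$. We bound $r_0$ analytically with all partial waves coupled. For any lossless short-range interaction confined to $r<D/7$ we prove $r_0<1.33D$. For a hard core we derive an exact sum rule for the products of resonance widths and effective ranges. Together these results place the width-weighted mean of $r_0$ between $1.25D$ and $1.33D$ in the limit of a small core. The effective range is therefore large and positive without any adiabatic approximation, but it is about $30\%$ below the earlier value.
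\end{abstract}
\maketitle

Gases of polar molecules have reached quantum degeneracy, and their collisions can be tuned through resonances by external fields \cite{expt}. How closely a resonant molecular gas resembles a unitary atomic gas depends on the effective range $r_0$. For molecules this length is set by the dipolar force and can be comparable to the interparticle spacing.

For molecules of mass $m$ and dipole moment $d$, let $D=md^2/(2\hbar^2)$. In units $\hbar^2/m=1$ the relative motion outside a core of radius $R$ obeys
\begin{equation}
\left[-\nabla^2-\frac{4D\,q(\hat{\bf r})}{r^3}\right]\psi=k^2\psi,\qquad r>R. \label{model}
\end{equation}
Aligned dipoles have $q=P_2(\cos\theta)$. Microwave dressing also gives $q=-P_2$ and non-axial forms, so we allow any real $l=2$ harmonic with $\langle q^2\rangle=1/5$. Brackets denote the angular average. Inside the core the interaction may be anisotropic or nonlocal. We assume that it is Hermitian, energy independent, invariant under parity and time reversal, and regular enough to give a discrete spectrum in a box. The hard-core model is the case $\psi(R)=0$.

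As $D/R$ grows, the scattering length $a_{\rm s}$ passes through a series of poles \cite{DIR}. Shi, Qi and Zhai \cite{SQZ} studied the hard-core model numerically in its lowest adiabatic channel. They found a positive effective range, equal to $1.84D$ at each resonance. A later calculation with a soft cutoff gave $1.15D$ at the first resonance \cite{QSZ}. At finite $a_{\rm s}$, the expansion of $k\cot\delta$ contains terms in $k$ and $k^2\ln k$ \cite{OSR,Fabrikant,Wang}. Their coefficients are known and vanish when $a_{\rm s}$ diverges, while the $k^2$ term is regarded as non-universal \cite{Dizer}. Causality limits $r_0$ from above for finite-range forces and for central van der Waals tails \cite{Wigner,vdW}, and positivity is known for a class of central potentials \cite{Germani}. We know of no bound in either direction for the coupled dipolar problem.

In this letter we obtain both, working exactly at resonance. The results are these.

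(i) For every core and every $q$,
\begin{equation}
r_0\le\tfrac85D\ \ (R\le\tfrac25D),\qquad r_0<1.33D\ \ (R\le\tfrac17D). \label{ceiling}
\end{equation}
For $q=-P_2$ the second constant improves to $1.281$. The first condition holds at every resonance of the hard-core model with $q=\pm P_2$, so none of them has $r_0=1.84D$.

(ii) In the hard-core model at fixed $R$, define the width $w_n$ of the resonance at $D_n$ by $a_{\rm s}/D\simeq w_nD_n/(D-D_n)$. Let $\sum_\pm$ run over the resonances of $q=\pm P_2$ with $4D_n/R\le\Lambda$. As $\Lambda\to\infty$,
\begin{equation}
\Big({\textstyle\sum_++\sum_-}\Big)\,w_n\frac{r_{0,n}}{D_n}=\frac{9\pi+8}{64}\ln\Lambda+o(\ln\Lambda). \label{sumrule}
\end{equation}
If accidental zero-energy bound states occur in the $s$-wave symmetry sector, the equality becomes $\ge$. Only this inequality is used in (iii).

(iii) Put $W_\pm=\sum_\pm w_n$ and $\bar r_\pm=W_\pm^{-1}\sum_\pm w_nr_{0,n}/D_n$. Then $W_\pm\to\infty$, and for all sufficiently large $\Lambda$,
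\begin{equation}
1.25<\bar r_+<1.33,\qquad 1.20<\bar r_-<1.281. \label{mean}
\end{equation}
In particular, aligned dipoles have infinitely many resonances with $r_0>1.25D$. The constant $1.33$ in Eq.~(\ref{ceiling}) thus cannot be lowered below $1.25$, however small the core.

{\it Two-body Problem.} Only even parity is needed. Write $\psi=u/r$ and $u=\langle u\rangle+u_\perp$. A resonance is a real zero-energy solution with $u\to1$ at infinity. If zero-energy bound states also exist, we take $u$ orthogonal to them. We first show that Bethe's formula \cite{Bethe} holds in the form
\begin{equation}
S_{00}=-1+ir_0k+o(k),\quad r_0=2\int_0^\infty\!\big(1-\langle u^2\rangle\big)dr. \label{bethe}
\end{equation}
With $S_{00}=e^{2i\delta}$ this says $k\cot\delta=r_0k^2/2+o(k^2)$. A proof is needed because the tail is too long for the textbook argument.

Let $G_k$ be the free outgoing Green function, and let $F$ be an even source with $|F|\lesssim(1+r)^{-3-p}$ and $0<p<2$. Here $\lesssim$ omits a constant factor. Uniformly in small $k$,
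\begin{equation}
r|G_kF|\lesssim1,\qquad r|(G_kF)_\perp|\lesssim(r^{-1}+k)^p. \label{kernel}
\end{equation}
Indeed, source points with $r'>r/2$ contribute $O(r^{-1-p})$ to $G_kF$. For $r'<r/2$, the kernel symmetrized in ${\bf r}'$ differs from its isotropic value at ${\bf r}'=0$ by $\lesssim r^{-1}\min\{1,r'^2(r^{-1}+k)^2\}$. Integration over ${\bf r}'$ gives Eq.~(\ref{kernel}).

Let $U_k/r$ be the scattering state with an incoming $s$ wave, so that $\langle U_k\rangle$ approaches $V_k=e^{-ikr}-S_{00}e^{ikr}$. Cut it off smoothly between $R_1$ and $2R_1$, where $R_1\gg D,R$. The outer part equals $-2i\sin(kr)/r+G_kF$, where $F$ is the dipolar term plus a term supported in the cutoff shell. In the supremum norm of $U_k$, the dipolar term is a contraction of size $O(D/R_1)$. Equation (\ref{kernel}) with $p=1$ then gives, for $r>2R_1$,
\begin{gather}
|U_k|\lesssim1+N_k,\qquad |U_{k\perp}|\lesssim(1+N_k)(r^{-1}+k),\nonumber\\
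|\langle U_k\rangle-V_k|\lesssim(1+N_k)/r^2, \label{apriori}
\end{gather}
where $N_k$ is the norm of the state in $r<3R_1$. The last bound comes from integrating the $s$-wave equation inward, since its source is $\langle qU_{k\perp}\rangle/r^3$.

At $k=0$ the same steps give $u_\perp=O(r^{-1})$ and $\langle u\rangle=1+O(r^{-2})$. If the $s$-wave amplitude of a bounded zero-energy solution vanishes at infinity, a second iteration with $p=3/2$ shows that it is $O(r^{-3/2})$. It is then a bound state, and its overlaps with bounded functions converge absolutely.

Suppose that $N_k\to\infty$ along a sequence $k\to0$. Unitarity gives $|V_k|\le2$, so a subsequence of $U_k/N_k$ converges locally to a nonzero bound state. This is impossible, because every $U_k$ is orthogonal to that state. Hence $N_k$ is bounded. By the same orthogonality, every limit of $U_k$ equals $u\lim(1-S_{00})$.

Green's identity up to $r=1/k$, with the free identity for $V_k$ subtracted, reads
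\[
k^2\!\int_0^{1/k}\!\!\big(\langle uU_k\rangle-V_k\big)dr=ik(1+S_{00})+O(k^3).
\]
The remainder is the surface term $\langle u'U_k-uU_k'\rangle+V_k'$. It is bounded by Eq.~(\ref{apriori}), since each derivative costs a factor $O(k)$ at this radius. The integrand is uniformly $O(r^{-2})$. Thus $S_{00}\to-1$ and $U_k\to2u$, and dominated convergence gives Eq.~(\ref{bethe}).

{\it Upper Bound on the Effective Range.} The inversion $t=R/r$ maps the exterior onto the unit ball. With $\nabla^2$ now the Laplacian in $(t,\hat{\bf r})$, the zero-energy equation becomes
\begin{equation}
{\cal L}u\equiv\Big(\nabla^2+\frac{\lambda q}{t}\Big)u=0,\qquad\lambda=\frac{4D}{R},\qquad u(0)=1. \label{inverted}
\end{equation}
We cannot solve this equation, but we can find the overlap of every solution with suitable known functions. Let
\[
\chi=\frac{f(t)}{t^2}+\frac{5b(t)}{\lambda t}\,q,\qquad\phi=t^4{\cal L}\chi .
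\]
Here $b$ is a polynomial, $f$ is a polynomial plus a multiple of $t^2\ln t$, $f(0)=1/2$, and both $f$ and $b$ have double zeros at $t=1$. Then
\[
\phi=1+tA+\frac{5t}{\lambda}Bq+5t^2b\,\big(q^2-\tfrac15\big),
\]
where
\begin{align*}
A&=(t^2f''-2tf'+2f-1)/t+tb,\\
B&=t^2b''-6b+\lambda^2f/5.
\end{align*}

Apply Green's identity to $u-1$ and $\chi$. There is no surface term at $t=1$. The one at small $t$ is $O(t)$, because $\langle u\rangle-1=O(t^2)$ and $u_\perp=O(t)$. Since ${\cal L}(u-1)=-\lambda q/t$,
\[
\int_0^1\langle(u-1)\phi\rangle\frac{dt}{t^2}=-\lambda\int_0^1\langle q\chi\rangle\,t\,dt=-\int_0^1b\,dt .
\]
Insert $1-u^2=(\phi-1)^2-2(u-1)\phi-(u-\phi)^2$ into the exterior part of Eq.~(\ref{bethe}), and set $\phi=0$ inside the core. This gives the exact identity
\begin{equation}
r_0=2RJ-2\int_0^\infty\big\langle(u-\phi)^2\big\rangle\,dr, \label{square}
\end{equation}
in which $J$ does not depend on the core:
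\begin{equation}
J=1+\!\int_0^1\!\Big[A^2+2b+\frac{5B^2}{\lambda^2}+\frac{20\sigma}{7\lambda}tbB+\frac87t^2b^2\Big]dt. \label{J}
\end{equation}
We have used $\langle q^4\rangle=3/35$ and $\langle q^3\rangle=2\sigma/35$. Writing $q=\hat{\bf r}\cdot Q\hat{\bf r}$ with $Q$ traceless, one has $\sigma=\frac43{\rm tr}\,Q^3\in[-1,1]$, and $\sigma=\pm1$ for $q=\pm P_2$.

Every choice of $f$ and $b$ therefore gives a bound $r_0\le2RJ$. We are also free to enlarge $R$. The choice $f=(1-t)^2/2$, $b=0$ has $A=0$ and gives
\begin{equation}
r_0\le2R+\frac{8D^2}{25R}.
\end{equation}
For $D=0$ this is the usual causality bound \cite{Wigner}. Taking $R=2D/5$ proves the first part of Eq.~(\ref{ceiling}).

For the second part take $R=D/7$, so that $\lambda=28$, and
\begin{align*}
f&=\tfrac12\big(1-8t+8t^3-t^4-12t^2\ln t\big),\\
b_+&=5(1-t)^3(1-6t+6t^2),\\
b_-&=\tfrac12(1-t)^3(11-44t+40t^2).
\end{align*}
Then $A-tb=-6t+8t^2-3t^3$, whose square integrates to $9/7$. Also $\int_0^1f^2dt=1879/110250$, and
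\[
\mu_j=\int_0^1t^jf\,dt=\frac{24}{(j+1)(j+2)(j+3)^2(j+4)(j+5)}.
\]
Write $b=\sum_jb_jt^j$ and $\hat b=t^2b''-6b$. Equation (\ref{J}) becomes
\begin{align*}
J={}&\frac{16}7+\frac{784}5\cdot\frac{1879}{110250}+2I_1+\frac{15}7I_3+\frac5{784}I_4\\
&+\sigma\Big(16I_2+\frac5{49}I_5\Big),
\end{align*}
with the following rational numbers, shown rounded:
\[
\begin{array}{l|rr}
 & b_+\quad & b_-\quad\\ \hline
I_1=\sum_j2j(j+2)b_j\mu_j & -0.341497 & -0.395777\\
I_2=\sum_jb_j\mu_{j+1} & 0.004821 & 0.010866\\
I_3=\int_0^1t^2b^2dt & 0.011794 & 0.011276\\
I_4=\int_0^1\hat b^2dt & 50.649351 & 64.587013\\
I_5=\int_0^1tb\hat b\,dt & -0.454545 & -0.534056
\end{array}
\]
For $b_+$ at $\sigma=1$ we get $J=4.6541$, and for $b_-$ at $\sigma=-1$ we get $J=4.4832$. Hence, for $q=\pm P_2$ and $R\le D/7$,
\begin{equation}
r_0<c_\pm D,\qquad c_+=1.3298,\qquad c_-=1.28095. \label{cpm}
\end{equation}
With $b_+$ the coefficient of $\sigma$ is positive, so $c_+$ is valid for every $q$.

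Finally, a hard-core resonance with $q=\pm P_2$ requires $D/R\ge\pi$. Put $x=\lambda t/4$, and let $L$ be the angular momentum. The positive function $e^{2xq/3}$ satisfies
\[
(L^2-4xq)\,e^{2xq/3}=-x^2\sin^22\theta\;e^{2xq/3}.
\]
It follows that $L^2-4xq\ge-x^2$ on the sphere. So $-{\cal L}\ge\pi^2-(\lambda/4)^2$ on functions that vanish at $t=1$, and a solution needs $\lambda/4\ge\pi$. This completes (i).

{\it Scattering Resonances and Their Widths.} From now on we consider the hard core. We set $q=P_2$ and let the sign of $\lambda$ distinguish the two cases, with $|\lambda|=4D/R$. Our tool is the expansion in coupling-constant eigenfunctions \cite{Weinberg}. On even, axially symmetric functions that vanish at $t=1$, define a scalar product and an operator $K$ by
\begin{align*}
(v,\tilde v)&=\int_0^1\langle\nabla v\cdot\nabla\tilde v\rangle\,t^2dt,\\
(v,K\tilde v)&=\int_0^1\langle P_2v\tilde v\rangle\,t\,dt.
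\end{align*}
By Hardy's inequality and Rellich's theorem, $K$ is compact. It is self-adjoint and has no kernel, so there is an orthonormal basis with $Ke_n=e_n/\lambda_n$. The $e_n$ are the bounded zero-energy solutions at $\lambda=\lambda_n$. In a degenerate eigenspace we choose the basis so that at most one $e_n(0)$ is nonzero.

Define vectors $\beta$ and $\xi_{lt}$ by
\begin{align*}
(\beta,v)&=\int_0^1(1-s)\langle P_2v(s)\rangle\,ds,\\
(\xi_{lt},v)&=\sqrt{2l+1}\,\langle P_lv(t)\rangle .
\end{align*}
Green's formula gives $(\beta,e_n)=e_n(0)/\lambda_n$. The radial part of $\xi_{lt}$ is the Dirichlet Green function
\[
g_l(t,s)=\frac{t_<^l\,(t_>^{-l-1}-t_>^l)}{2l+1},
\]
where $t_<$ and $t_>$ are the smaller and larger of $t,s$. In particular $\|\xi_{lt}\|^2\le1/[(2l+1)t]$.

The zero-energy scattering solution is $1/t-1+v$, where $(1-\lambda K)v=\lambda\beta$. Its scattering length is
\[
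\frac{a_{\rm s}}R=1-\lambda(\beta,v)=1+\sum_n\frac{\lambda^2e_n(0)^2}{\lambda_n(\lambda-\lambda_n)} .
\]
From the residues and Eq.~(\ref{bethe}),
\begin{gather}
w_n=\frac{4e_n(0)^2}{|\lambda_n|},\qquad w_n\frac{r_{0,n}}{D_n}=\frac{16\rho_n}{\lambda_n^2},\label{wn}\\
\rho_n=2\int_0^\infty\big[e_n(0)^2-\langle e_n^2\rangle\big]\frac{dt}{t^2},\nonumber
\end{gather}
with $e_n=0$ for $t>1$.

States with $e_n(0)=0$ are the accidental bound states of (ii). They have $\rho_n<0$ and produce no pole. If one coincides with a resonance, making $u$ orthogonal to it can only increase $r_0$. In every case the left side of Eq.~(\ref{sumrule}) is at least $16\sum_{|\lambda_n|\le\Lambda}\rho_n/\lambda_n^2$, with equality when there are no such states.

We now bound the total width. Minimizing separately in each eigenvector shows that, for any $z$,
\[
\sum_n\frac{e_n(0)^2}{\lambda_n^2+\Lambda^2}\le\|\beta-Kz\|^2+\frac{\|z\|^2}{\Lambda^2}.
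\]
Take $tz=1-t-\sinh[\kappa(1-t)]/\sinh\kappa$. Then
\[
\|z\|^2=\frac\kappa2\coth\kappa+\frac{\kappa^2}{2\sinh^2\kappa}-1\le\frac\kappa2 .
\]
Since $0\le1-t-tz\le e^{-\kappa t}$,
\begin{align*}
\|\beta-Kz\|^2&\le\frac15\int_0^\infty\!\!\!\int_0^\infty e^{-\kappa(t+s)}\frac{t_<^2}{5t_>^3}\,dt\,ds\\
&=\frac{2(\ln2-\frac12)}{25\kappa}.
\end{align*}
The best $\kappa$ gives
\begin{equation}
\sum_n\frac{e_n(0)^2}{\lambda_n^2+\Lambda^2}\le\frac{\alpha}{4\Lambda},\qquad\alpha=\frac85\sqrt{\ln2-\tfrac12}. \label{origin}
\end{equation}
Integrate this over the cutoff from $1$ to $\Lambda$, keeping only the terms with $|\lambda_n|\le\Lambda$. Each integral is at least $e_n(0)^2[\pi/(2|\lambda_n|)-\Lambda^{-1}-\lambda_n^{-2}]$. The last two pieces sum to $O(1)$, by Eq.~(\ref{origin}) and the finiteness of $\|\beta\|$. Therefore
\begin{equation}
W_++W_-\le\frac{2\alpha}{\pi}\ln\Lambda+O(1). \label{total}
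\end{equation}

{\it Sum Rule.} Completeness lets us sum the integrand of $\rho_n$ at fixed $t$:
\[
\Phi(t)\equiv\sum_n\frac{e_n(0)^2-\langle e_n^2\rangle}{\lambda_n^2}=\|\beta\|^2-\sum_{l\ {\rm even}}\|K\xi_{lt}\|^2 .
\]
We find its slope at $t=0$, and then show that a cutoff in $t$ is equivalent to a cutoff in $\lambda_n$.

Let $p_{ll'}$ be the matrix of $P_2$ between normalized Legendre polynomials. Then
\[
\|K\xi_{lt}\|^2=\sum_{l'}p_{ll'}^2\!\iint\! g_l(t,s)g_{l'}(s,s')g_l(s',t)\,ss'\,ds\,ds'.
\]
After rescaling $s$ and $s'$ by $t$, the wall recedes as $t\to0$. The Green functions increase to their free form $(ts)^{-1/2}e^{-\nu|\ln(t/s)|}/(2\nu)$, with $\nu=l+\frac12$. For $l\ge2$, a Fourier transform in $\ln s$ shows that the double integral divided by $t$ increases to
\begin{align}
T_{ll'}&=\int\frac{d\tau/2\pi}{[(\nu-1)^2+\tau^2][(\nu+1)^2+\tau^2](\nu'^2+\tau^2)}\nonumber\\
&=\frac{2\nu+\nu'}{4\nu\nu'(\nu^2-1)[(\nu+\nu')^2-1]}. \label{T}
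\end{align}
In particular, $\|K\xi_{lt}\|^2\lesssim t/l^5$ for $l\ge2$.

For $l=0$ put $\zeta=\beta-K\xi_{0t}$, so that
\[
(\zeta,v)=\int_0^t(1-s/t)\langle P_2v\rangle\,ds .
\]
Explicitly, $\beta(s)=(\frac16-\frac s4+\frac{s^2}{12})P_2$. To leading order $(\beta,\zeta)=t/60$ and $\|\zeta\|^2=t/100$. Hence
\[
\|\beta\|^2-\|K\xi_{0t}\|^2=\frac{7t}{300}+o(t).
\]
This coefficient equals $-p_{02}^2T_{02}$, with $T_{02}$ taken from the second line of Eq.~(\ref{T}). So $\Phi(t)=\gamma t+o(t)$, where $\gamma=-\sum p_{ll'}^2T_{ll'}$ over all even $l,l'$.

This sum has a closed form. With $y=l+\frac32$, the nonzero elements are
\[
p_{ll}=\frac{\nu^2-\frac14}{4(\nu^2-1)},\qquad p_{l,l+2}^2=\frac{9(y^2-\frac14)^2}{64y^2(y^2-1)}.
\]
Combining the terms $(l,l+2)$ and $(l+2,l)$ gives $-\gamma=\frac3{256}\sum_lh_1+\frac9{512}\sum_lh_2$, where
\begin{align*}
h_1&=\frac{\nu^2-\frac14}{\nu(\nu^2-1)^3}\\
&=\frac1{4\nu}+\sum_{\epsilon=\pm1}\Big[\frac{3/32}{(\nu-\epsilon)^3}+\frac{\epsilon/64}{(\nu-\epsilon)^2}-\frac{1/8}{\nu-\epsilon}\Big],\\
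h_2&=\frac{(y^2-\frac14)(3y^2-2)}{y^3(y^2-1)^2(y^2-4)}\\
&=\frac{13}{32y}-\frac1{8y^3}\\
&\quad+\sum_{\epsilon=\pm1}\Big[\frac{25/192}{y-2\epsilon}-\frac{1/3}{y-\epsilon}-\frac{\epsilon/16}{(y-\epsilon)^2}\Big].
\end{align*}
The double poles telescope, and $\sum_l(1/\nu-1/y)=\pi/2$. With $Z=\sum_ly^{-3}$ we obtain
\[
\sum_lh_1=\frac{3Z}{16}+\frac\pi8-\frac7{16},\qquad\sum_lh_2=-\frac Z8-\frac\pi3+\frac5{72}.
\]
The constant $Z$ cancels, leaving
\begin{equation}
\gamma=\frac{9\pi+8}{2048}. \label{gamma}
\end{equation}

Two estimates are needed to exchange the cutoffs. First, the contribution of each $l$ to $\sum_n\langle e_n^2\rangle/(\lambda_n^2+M^2)$ is bounded both by $\|\xi_{lt}\|^2/M^2$ and by $\|K\xi_{lt}\|^2$. Use the first bound for $l=0$. For $l\ge2$, use their geometric mean with exponents $3/4$ and $1/4$, which decays as $l^{-2}$. Then
\begin{equation}
\sum_n\frac{\langle e_n^2\rangle}{\lambda_n^2+M^2}\lesssim M^{-3/2}t^{-1/2}\qquad(Mt\ge\tfrac12). \label{outer}
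\end{equation}

Second, consider a block $M/2<|\lambda_n|\le M$. In the ball $t<1/M$ the potential term of Eq.~(\ref{inverted}) is a contraction in the supremum norm, since $\int_0^{1/M}|\lambda_n|(1-Mt)\,dt\le\frac12$. Hence $e_n$ is bounded in $t\le1/(2M)$ by a constant times ${\cal N}_n^{1/2}$, where ${\cal N}_n$ is the mean of $\langle e_n^2\rangle$ over $\frac12<Mt<1$. Green's formula for the even function $e_n$ then gives $|e_{n\perp}|\lesssim Mt\,{\cal N}_n^{1/2}$. The $s$-wave equation in turn gives $|\langle e_n\rangle-e_n(0)|\lesssim(Mt)^2{\cal N}_n^{1/2}$. By Eq.~(\ref{outer}), the ${\cal N}_n$ in the block sum to $O(M)$. So for $t\le1/(2M)$,
\begin{equation}
\sum_{\rm block}\Big(|e_n(0)^2-\langle e_n^2\rangle|+|e_n(0)^2-\langle e_n\rangle^2|\Big)\lesssim M^3t^2. \label{inner}
\end{equation}

Now put $t_0=1/(2\Lambda)$. By Eqs.~(\ref{origin}) and (\ref{outer}), the states with $|\lambda_n|>\Lambda$ contribute $O(1)$ to $\int_{t_0}^\infty\Phi\,dt/t^2$. By Eq.~(\ref{inner}) with $M=\Lambda,\Lambda/2,\dots$, the interval $t<t_0$ contributes $O(\sum_MMt_0)=O(1)$ to $\sum_{|\lambda_n|\le\Lambda}\rho_n/\lambda_n^2$. Therefore
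\begin{align*}
\sum_{|\lambda_n|\le\Lambda}\frac{\rho_n}{\lambda_n^2}&=2\int_{t_0}^\infty\Phi\,\frac{dt}{t^2}+O(1)\\
&=2\gamma\ln\Lambda+o(\ln\Lambda).
\end{align*}
With Eqs.~(\ref{wn}) and (\ref{gamma}), this proves (ii).

{\it Mean Effective Range.} The two signs of the interaction carry the same total width, up to a bounded error. Because $\langle P_2\rangle=0$,
\[
0=(\xi_{0t_0},K\xi_{0t_0})=\sum_n\frac{\langle e_n(t_0)\rangle^2}{\lambda_n}.
\]
The terms with $|\lambda_n|>\Lambda$ add up to at most $\|\xi_{0t_0}\|^2/\Lambda\le2$ in absolute value. In the others, Eq.~(\ref{inner}) lets us replace $\langle e_n(t_0)\rangle^2$ by $e_n(0)^2$, with total error $O(\sum_MM^2t_0^2)=O(1)$. Thus $W_+-W_-=O(1)$, and Eq.~(\ref{total}) gives
\begin{equation}
W_\pm\le\frac\alpha\pi\ln\Lambda+O(1). \label{W}
\end{equation}

Equation (\ref{cpm}) applies to all but the finitely many resonances with $D_n<7R$. Inserting it in the sum rule gives $(c_++c_-)W_\pm\ge32\gamma\ln\Lambda+o(\ln\Lambda)$. Hence $W_\pm\to\infty$ and $\limsup\bar r_\pm\le c_\pm$. Dividing the sum rule by $W_\pm$, and using Eq.~(\ref{W}) and the upper bound for the opposite sign, we find
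\begin{equation}
\liminf_{\Lambda\to\infty}\bar r_\pm\ge\frac{\pi(9\pi+8)}{64\alpha}-c_\mp=2.5322\ldots-c_\mp .
\end{equation}
The right side exceeds $1.251$ for $\bar r_+$ and $1.202$ for $\bar r_-$. This proves (iii). The upper and lower bounds come from independent calculations, and their consistency, $c_++c_-=2.611>2.532$, is a check on both at the $3\%$ level.

Since the mean lies so close to the upper bound, most of the width belongs to resonances near that bound. For aligned dipoles and large $\Lambda$, Markov's inequality shows that resonances with $r_0>0$ carry at least $94\%$ of $W_+$. Those with $r_0>D$ carry at least $75\%$. The weight $w_n$ is the natural one for a scan of the field, because it is proportional to the window in $\ln D$ over which $|a_{\rm s}|/D$ exceeds a given large value. Equation (\ref{square}) explains the near-universality: the core enters only through a squared distance from a fixed function $\phi$.

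The adiabatic reduction misjudges the integrand of Eq.~(\ref{bethe}) even at large distance. With $x=D/r$, Eq.~(\ref{inverted}) gives $u_\perp\simeq xP_2$ and $\langle u\rangle\simeq1-2x^2/15$, so that $1-\langle u^2\rangle\simeq x^2/15$. The lowest adiabatic channel, with its diagonal correction, has the tail $-4D^2/(9r^4)$. This gives $4x^2/27$, more than twice as much.

We have not shown that $\bar r_\pm$ converge, and an individual narrow resonance may have a negative $r_0$. Inelastic loss and additional long-range tails lie outside our assumptions. Within them, many-body estimates such as those of Ref.~\cite{SQZ} should use $r_0\approx1.3D$ for a typical resonance of aligned dipoles with a small hard core.

\end{document}
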